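\documentclass[a4paper,10pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Pone}{\#\mathrm{P}_1}
\newcommand{\U}{\mathrm{U}_1}
\newcommand{\cl}{\mathit{cl}}
\newcommand{\nm}[1]{\lVert #1\rVert}

\begin{document}

\title{Model Counting beyond the Uniform One-Dimensional Fragment and the Hardness of Dedekind's Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The models of a sentence of the uniform one-dimensional fragment $\U$ can be counted in time polynomial in the domain size. We show that this remains true when a linear order is used freely, whereas one non-uniform atom, or one quantifier that leaves two variables free, makes counting $\Pone$-complete for a one-line sentence. Behind this is a hardness theorem for classical enumeration problems. For every $d\geq 2$, counting the simplicial complexes of dimension at most $d$ on $n$ vertices is $\Pone$-complete. Computing the $n$-th Dedekind number to $n^2$ significant bits is $\Pone$-hard. So is computing the partition function of the edge--triangle model, for any fixed positive rational weights with triangle weight other than $1$. We also give a conjunctive query whose unweighted model counting problem is $\Pone$-complete, which answers a question of Beame, Van den Broeck, Gribkoff and Suciu.
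\end{abstract}

\section{Introduction}

A central question about fragments of first-order logic is how far the good algorithmic behaviour of two-variable logic $\mathrm{FO}^2$ reaches. The uniform one-dimensional fragment $\U$ \cite{HK,KK} carries it to relations of every arity, at the price of two restrictions. \emph{Uniformity} requires the relational atoms with several variables in a Boolean combination to have the same variables. \emph{One-dimensionality} forbids a quantifier block to leave two variables free. Satisfiability for $\U$ is \textsc{NExpTime}-complete \cite{KK}, and relaxing either restriction makes it undecidable \cite{HK}. Iso-Tuisku and Kuusisto \cite{IK} proved that a built-in linear order leaves the complexity unchanged, while two freely used orders give undecidability. They proposed $\U$ as the setting in which to continue the study of $\mathrm{FO}^2$ at higher arities.

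The same boundary can be studied for \emph{model counting}, where a sentence is fixed and the input is a domain size $n$, written in unary. Counting takes polynomial time for $\mathrm{FO}^2$ \cite{VMD} and for $\U$ \cite{KL}, even with weights. For $\mathrm{FO}^2$, one linear order is harmless and two are not \cite{TK,Kuang,Toth}. Beame et al.\ \cite{Beame} constructed a three-variable sentence for which counting is complete for Valiant's class $\Pone$ \cite{Val}, and a conjunctive query for which weighted counting is hard. They left the unweighted problem for conjunctive queries open.

Their hard sentence describes a universal Turing machine. To our knowledge, so do the definitions of all other published $\Pone$-hard sequences; see, e.g., \cite{Val,BG,Kuz}. Such results do not tell us whether the \emph{simple} sentences just outside $\U$ are hard. Nor do they apply to the classical sequences of enumerative combinatorics, where a polynomial time algorithm is a standard meaning of ``formula'' \cite{Wilf,Pak}. A well-known example is Dedekind's problem from 1897, which asks for the number $\psi(n)$ of monotone Boolean functions of $n$ variables, or equivalently, of downward closed families of subsets of an $n$-element set. Only the values with $n\leq 9$ are known, although the asymptotics are well understood \cite{Kor,JMP}.

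In this article we prove that problems of this kind are hard. The main theorem says that the sequence
\[
n\ \mapsto \sum_{G\text{ a graph on }\{1,\dots,n\}}\mu^{\#\text{edges of }G}\,\lambda^{\#\text{triangles of }G}
\]
and its analogues for hypergraphs are $\Pone$-hard for all fixed rationals $\mu\neq0$ and $\lambda\notin\{0,1,-1\}$. This sum is the partition function of the edge--triangle model of Strauss \cite{Str}, for which hardness was known when the input gives each pair of vertices its own weight \cite{BDE}. We deduce that counting simplicial complexes of dimension at most $d$ is $\Pone$-complete for every $d\geq2$, and that computing $\psi(n)$ to $n^2$ significant bits is $\Pone$-hard. In logical terms, unweighted counting is $\Pone$-complete for each of the sentences
\begin{align*}
\varphi_1&:=\forall x\forall y\forall z\,\bigl(Txyz\rightarrow(Tyxz\wedge Txzy\wedge x\neq y\wedge Exy)\bigr),\\
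\varphi_2&:=\forall x\forall y\forall z\,\bigl(Txyz\rightarrow(Tyxz\wedge Txzy\wedge x\neq y)\bigr)\wedge\forall x\forall y\,(x=y\vee\exists z\,Txyz),\\
\varphi_3&:=\exists x\exists y\exists z\exists u\,(Exy\wedge Eyx\wedge Eyz\wedge Ezy\wedge Exz\wedge Ezx\wedge Euu\wedge Rxyzu).
\end{align*}
The first fails to be in $\U$ only because of the atom $Exy$. The second fails only because $\exists z\,Txyz$ has two free variables. The third is a conjunctive query. In contrast, we show that counting for $\U$ stays polynomial when a linear order is exempted from uniformity.

The difficulty is that these sequences have no parameter in which a machine could be encoded, and no weight that could be varied. We create parameters from their digits. For large $n$, the leading real or $p$-adic digits of a sum come from structures close to an extremal one. Their contribution is a polynomial in $n$, which we interpolate and then evaluate at small $n$, where it describes all structures of a more restricted kind. We do this three times, with the complete hypergraph, the Kruskal--Katona families and the Tur\'an graph as the extremal structures. The remaining steps use known devices: interpolation \cite{Val}, cancellation of group orbits modulo a prime \cite{FJ} combined with Chinese remaindering as in \cite{LM}, and the passage to connected structures as in \cite{Kuz}. The result on $\psi(n)$ also uses the cluster expansion of Jenssen, Malekshahian and Park \cite{JMP}.

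Section \ref{prelim} fixes notation, and Section \ref{extremal} carries out the three extractions. Section \ref{reducing} proves the hardness theorems, and Section \ref{extensions} returns to $\U$. The three longest proofs are in the appendices.

\section{Preliminaries}\label{prelim}

We write $[n]=\{1,\dots,n\}$. A \emph{$k$-set} is a set with $k$ elements, and a \emph{$t$-graph} is a family of $t$-sets, called its \emph{edges}.

\subsection{Logics and counting problems}

Vocabularies are relational. The set $\U$ contains all atoms with one variable and all equalities, and it is closed under Boolean connectives and the following rule. If $\varphi$ is a Boolean combination of $\U$-formulae and of relational atoms that all have the same set of variables, then $\exists x_1\dots\exists x_k\varphi$ is in $\U$, provided it has at most one free variable. The logic $\U[<]$ treats the atoms $x<y$ like equalities \cite{IK}.

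The \emph{model counting problem} of a sentence asks for the number of its models with domain $[n]$. In the \emph{weighted} problem, each relation symbol has two fixed rational weights, one for its true facts and one for its false facts. A model then contributes the product of the weights of all facts.

All numerical inputs are in unary. A function $f$ is in $\Pone$ if some nondeterministic polynomial time machine has exactly $f(n)$ accepting computations on input $1^n$. We write $f\preceq g$ if $f$ is computable in polynomial time with an oracle for $g$, and call $g$ \emph{$\Pone$-hard} if $f\preceq g$ for all $f\in\Pone$. A polynomial time algorithm for a $\Pone$-hard function would put all unary \textsc{NP}-languages in \textsc{P}, and hence give $\textsc{ExpTime}=\textsc{NExpTime}$ \cite{Book}.

\subsection{Clique sums and shadows}

Fix an integer $t\geq2$ and rationals $\lambda\notin\{0,1,-1\}$ and $\mu\neq0$. Implicit constants may depend on them. A \emph{clique} of a $t$-graph $G$ is a $(t+1)$-set all of whose $t$-subsets are edges, and $\cl(G)$ is the number of cliques. With $G$ ranging over the $t$-graphs on $[n]$, define
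\[
Z_t(n;\lambda,\mu):=\sum_G\mu^{|G|}\lambda^{\cl(G)},\qquad S_t(n,e):=\sum_{|G|=e}\lambda^{\cl(G)}.
\]
For $n$ divisible by $3$, let $S^*(n,e)$ be the sum of $\lambda^{\cl(G)}$ over all pairs $(G,\chi)$, where $G$ is a graph on $[n]$ with $e$ edges and $\chi:[n]\rightarrow[3]$ is a proper colouring of $G$.

The \emph{shadow} $\partial X$ of a family $X$ of $k$-sets consists of the $(k-1)$-subsets of its members. Put $\rho(X):=k|X|-|\partial X|$. Two $k$-sets share at most one $(k-1)$-subset, so $0\leq\rho(X)\leq\binom{|X|}2$.

We represent a $t$-graph $G$ on $[n]$ by the family $X$ of the complements of its missing edges. These are $k$-sets with $k=n-t$, and
\begin{equation}\label{shadow}
\cl(G)=\binom n{t+1}-|\partial X|,\qquad |\partial X|\geq\frac{k|X|}{t+1}.
\end{equation}

\subsection{Recovering polynomials from approximations}

By $\nm{\cdot}$ we denote the ordinary or a $p$-adic absolute value on $\mathbb{Q}$. Since $\lambda\notin\{0,1,-1\}$, one of these has $\nm\lambda>1$ and another has $\nm\lambda<1$. We say that $m$ is \emph{large relative to $j$} if $m\geq(j+2)^C$ for a sufficiently large constant $C$.

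\begin{lemma}\label{round}
Let $P\in\mathbb{Q}[x]$ depend on integer parameters between $0$ and $j$ and have degree $\mathrm{poly}(j)$. Suppose that for every $m$ large relative to $j$ we can compute, in time $\mathrm{poly}(m)$, a rational $A$ and an integer $q>0$ such that $\nm{A-P(m)}\leq2^{-\Omega(m)}$, and both $q$ and $qP(m)$ are integers with $O(\sqrt m)$ bits. Then $P$ is computable in time $\mathrm{poly}(j)$. This holds relative to any oracle.
\end{lemma}
\begin{proof}
For the ordinary absolute value, $qP(m)$ is the integer nearest to $qA$. For the $p$-adic one, it is the integer of least magnitude that is congruent to $qA$ modulo $p^{\lceil m^{2/3}\rceil}$. Now interpolate from consecutive values of $m$.
\end{proof}

In each application, $P(m)$ is a sum of $m^{\mathrm{poly}(j)}$ terms $\pm\lambda^i$ with $|i|\leq\mathrm{poly}(j)$, possibly divided by $j!\,(2j)!$. A suitable $q$ is then evident, so we only verify the approximation.

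\section{Analysing nearly extremal structures}\label{extremal}

This section establishes the chain of reductions $S^*\preceq S_2\preceq S_t\preceq Z_t$.

\subsection{Fixing the number of edges}

The first reduction tolerates a small error. Choose $\nm\cdot$ with $\nm\lambda>1$, and let $z_n:=\mu^{\binom nt}\lambda^{\binom n{t+1}}$ be the weight of the complete $t$-graph.

\begin{lemma}\label{edges}
Let $Z':\mathbb{N}\rightarrow\mathbb{Q}$ have values of polynomial length, and suppose that $\nm{Z'(n)-Z_t(n;\lambda,\mu)}\leq2^{-\Omega(n^2)}\nm{z_n}$. Then $S_t\preceq Z'$.
\end{lemma}
\begin{proof}
Let $k=n-t$, let $X$ range over the families of $k$-subsets of $[n]$, and put $P_j(n):=\sum_{|X|=j}\lambda^{\rho(X)}$. The value $\rho(X)$ depends only on the $t$-graph formed by the $j$ missing edges and the $v\leq tj$ vertices they cover. Hence $P_j(n)$ is a fixed linear combination of the numbers $\binom nv$, and so a polynomial. By (\ref{shadow}),
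\begin{equation}\label{SP}
S_t\bigl(n,\tbinom nt-j\bigr)=\lambda^{\binom n{t+1}-jk}P_j(n)\qquad\text{for all }n\geq t.
\end{equation}
It therefore suffices to compute $P_0,P_1,\dots$ in turn.

With $w:=\mu^{-1}\lambda^{-k}$ we have $Z_t(n;\lambda,\mu)/z_n=\sum_iP_i(n)w^i$. For $n$ large relative to $j$, compute
\[
A:=w^{-j}\Bigl(Z'(n)/z_n-\sum_{i<j}P_i(n)w^i\Bigr).
\]
Up to an error $2^{-\Omega(n^2)}$, the difference $A-P_j(n)$ is $\sum_{|X|>j}\mu^{j-|X|}\lambda^{jk-|\partial X|}$. Let $|X|=i>j$. Looking at $j+1$ members of $X$ gives $|\partial X|-jk\geq k-\binom{j+1}2\geq k/2$. If $i\geq2(t+1)j$, then (\ref{shadow}) also gives $|\partial X|-jk\geq ik/(2t+2)$. There are at most $n^{ti}$ families of size $i$. Thus $\nm{A-P_j(n)}\leq2^{-\Omega(n)}$, and Lemma \ref{round} applies.
\end{proof}

\subsection{From hypergraphs to graphs}

Let $r\geq3$ and $0\leq j\leq\binom r2$, and let $k$ be large relative to $r$. Put
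\[
J:=r(k+1)-\binom r2-j,\qquad B:=r\binom{k+1}2-\binom r2k+\binom r3.
\]
Take a $(k+2)$-set $W$, an $r$-set $R\subseteq W$, and a set $G$ of $j$ pairs in $W$ that meet $R$. The family
\[
X:=\{\,W\setminus f\mid f\text{ is a pair in }W,\ f\cap R\neq\emptyset,\ f\notin G\,\}
\]
is called \emph{standard}. It has $J$ members. It determines $W$, $R$ and $G$, because $W=\bigcup X$ and $R$ consists of the points of $W$ omitted by more than $r$ members.

Exactly $B$ triples in $W$ meet $R$. Let $\tau(G)$ count those in which every pair meeting $R$ belongs to $G$. Then $|\partial X|=B-\tau(G)$. For any $x\geq0$, define $Q_{r,j}(x):=\sum_G\lambda^{\tau(G)}$, where $R\subseteq W$ are now fixed with $|W\setminus R|=x$. Points not covered by $G$ do not affect $\tau(G)$. So $Q_{r,j}$ is a polynomial of degree at most $j$, and
\begin{equation}\label{Q0}
Q_{r,j}(0)=S_2(r,j).
\end{equation}

The next lemma is a stability statement of Kruskal--Katona type. For the sake of Dedekind's problem we state it for several families at once. A \emph{system} is a tuple $(X_1,\dots,X_N)$ of nonempty families of $k$-sets. Its \emph{members} are the pairs $(i,A)$ with $A\in X_i$, and its \emph{cost} is $\sum_i|\partial X_i|$. A \emph{line} is a pair $(i,Y)$ with $|Y|=k+1$. Its \emph{slots} are the pairs $(i,A)$ with $A$ a $k$-subset of $Y$. A slot is \emph{empty} if it is not a member.

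\begin{lemma}\label{stab}
Suppose that a system has $J$ members and cost at most $B+k^{3/2}$, and is not a single standard family. Then there are $r$ lines and a number $s\geq0$ such that exactly $s$ members lie on none of these lines, at most $s+r^2$ of their slots are empty, and the cost is at least $B+(s+1)k/4$.
\end{lemma}

The proof is given in Appendix \ref{appstab}.

\begin{lemma}\label{tographs}
$S_2\preceq S_t$.
\end{lemma}
\begin{proof}
Choose $\nm\cdot$ with $\nm\lambda>1$ and let $n=k+t$. By (\ref{shadow}), the oracle gives $\sum_{|X|=J}\lambda^{B-|\partial X|}$, where $X$ ranges over families of $k$-subsets of $[n]$. The standard families contribute
\[
\binom n{k+2}\binom{k+2}r\,Q_{r,j}(k+2-r).
\]
There are at most $n^{tJ}=2^{O(rk\log k)}$ families in all, so those of cost above $B+k^{3/2}$ contribute $2^{-\Omega(k)}$. Each remaining family is described by the lines, the $s$ other members and the empty slots of Lemma \ref{stab}. These families contribute at most
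\[
\sum_{s\geq0}n^{O(s+r^2)}\nm\lambda^{-(s+1)k/4}\leq2^{-\Omega(k)}.
\]
Division by the two binomial coefficients enlarges the error by a factor of at most $n^{O(r)}$. Lemma \ref{round} yields $Q_{r,j}$, and (\ref{Q0}) yields $S_2(r,j)$.
\end{proof}

\subsection{From graphs to coloured graphs}

We now use an absolute value with $\nm\lambda<1$, so that graphs with few triangles dominate. Among graphs with $3m$ vertices and almost $3m^2$ edges, these are the tripartite ones. This leads to the following lemma, proved in Appendix \ref{appturan}.

\begin{lemma}\label{turan}
$S^*\preceq S_2$.
\end{lemma}

\section{Reducing tilings to clique sums}\label{reducing}

Fix a finite set $C$ of \emph{sorts} and a map $\pi:C\rightarrow[3]$. Given $a\in\mathbb{N}^C$, take $a_c$ labelled vertices of each sort $c$, and write $c(u)$ for the sort of $u$. A graph on these vertices is \emph{admissible} if $\pi(c(u))\neq\pi(c(v))$ for every edge $uv$. With one variable $y_{cc'}=y_{c'c}$ for each pair of sorts, put
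\[
\Phi_a(y):=\sum_{G\text{ admissible}}\lambda^{\cl(G)}\prod_{uv\in G}y_{c(u)c(v)}.
\]

\begin{lemma}\label{sorts}
For fixed $C$ and $\pi$, the polynomial $\Phi_a$ is computable from $a$ in polynomial time with an oracle for $S^*$.
\end{lemma}
\begin{proof}
We compute one coefficient, so the number $e_{cc'}$ of edges between any two sorts is prescribed, with $e_{cc'}=0$ if $\pi(c)=\pi(c')$. Add three vertices $o_1,o_2,o_3$, each of a new sort. Add a further sort with $a'\leq2$ vertices, so that the total number $N$ of vertices is divisible by $3$. Prescribe the new edge numbers to be zero or maximal in such a way that the $o_i$ form a triangle, an old vertex $u$ is adjacent to $o_i$ iff $\pi(c(u))\neq i$, and the last $a'$ vertices are isolated.

Let $\Sigma$ be the sum of $\lambda^{\cl(G')}$ over all properly $3$-coloured graphs $(G',\chi)$ with these edge numbers. Each $G'$ comes from an admissible graph $G$, has $6\cdot3^{a'}$ colourings, and satisfies $\cl(G')=\cl(G)+|G|+\sum_ca_c+1$. Hence $\Sigma$ is a known nonzero multiple of the desired coefficient.

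Number all the sorts $1,2,\dots$, and let $p>N^2$ be a prime dividing neither the numerator nor the denominator of $\lambda$. Replace each vertex of sort $c$ by a block of $p^{2^c}$ points. The total number $n$ of points is divisible by $3$. Put
\[
e:=\sum_{c\leq c'}e_{cc'}\,p^{2^c+2^{c'}}.
\]
The group that rotates each block cyclically and independently is a $p$-group. It acts on the pairs counted by $S^*(n,e)$ and preserves their weights. So modulo $p$ only the fixed pairs contribute.

In a fixed pair the colouring is constant on each block, and \emph{therefore no block contains an edge}. Two blocks are joined completely or not at all. Thus the fixed pairs are the blow-ups of properly coloured graphs $G'$ on our $N$ vertices. The exponents $2^c+2^{c'}$ are distinct, so the blow-up has $e$ edges iff $G'$ has the prescribed edge numbers. Each triangle of $G'$ gives a number of triangles that is a power of $p$, and $\lambda^p\equiv\lambda$. Consequently $S^*(n,e)\equiv\Sigma\pmod p$.

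After multiplication by a known denominator, $\Sigma$ is an integer with $O(N^3)$ bits. We recover it by Chinese remaindering from $O(N^3)$ primes of polynomial size.
\end{proof}

Suppose next that $\pi$ takes only the values $1$ and $2$, and fix a set of \emph{allowed} pairs of sorts. Let $\mathcal{G}_a$ be the set of admissible graphs whose edges all join allowed pairs. For $G\in\mathcal{G}_a$, define
\[
F_G(x):=\sum_{U}\lambda^{e(U)}\prod_{u\in U}x_{c(u)}=\sum_{\alpha\in\mathbb{N}^C}f_\alpha(G)\,x^\alpha,
\]
where $U$ ranges over the vertex sets and $e(U)$ is the number of edges inside $U$. The \emph{profile} of $G$ is the tuple of the numbers $f_\alpha(G)$ with $|\alpha|:=\sum_c\alpha_c\leq4$.

\begin{lemma}\label{profiles}
With an oracle for $S^*$, the number of graphs in $\mathcal{G}_a$ of each profile is computable from $a$ in polynomial time.
\end{lemma}
\begin{proof}
For each $\xi\in\{0,\dots,4\}^C$ add a sort with $\pi$-value $3$ and $M_\xi$ vertices. In $\Phi$, substitute $\varepsilon\xi_c$ for the variable between this sort and $c$. For the old variables substitute $1$ if the pair is allowed and $0$ otherwise. The new vertices choose their neighbourhoods independently, and one with neighbourhood $U$ lies in $e(U)$ triangles. So Lemma \ref{sorts} gives the polynomials
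\begin{equation}\label{moments}
\sum_{G\in\mathcal{G}_a}\prod_\xi F_G(\varepsilon\xi)^{M_\xi}\ \in\ \mathbb{Q}[\varepsilon].
\end{equation}
A polynomial of degree at most $4$ is determined by its values at the points $\xi$. Hence for $|\alpha|\leq4$ there are rational constants $\gamma_{\alpha,\xi}$ with
\[
\sum_\xi\gamma_{\alpha,\xi}F_G(\varepsilon\xi)\equiv\varepsilon^{|\alpha|}f_\alpha(G)\pmod{\varepsilon^5}.
\]
Raise the left-hand sides to powers $k_\alpha$, multiply them, and sum over $G$. The result is a linear combination of polynomially many expressions (\ref{moments}). Its coefficient at $\varepsilon^{\sum k_\alpha|\alpha|}$ is $\sum_G\prod_\alpha f_\alpha(G)^{k_\alpha}$.

Each $f_\alpha(G)$ is an integer of polynomial magnitude divided by a fixed denominator, and the number of indices $\alpha$ is constant. Lagrange interpolation in each $f_\alpha$ therefore turns these moments into the required numbers.
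\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $t\geq2$, $\lambda\in\mathbb{Q}\setminus\{0,1,-1\}$ and $\mu\in\mathbb{Q}\setminus\{0\}$. Then $S_t$ and $n\mapsto Z_t(n;\lambda,\mu)$ are $\Pone$-hard.
\end{theorem}
\begin{proof}
Let $f\in\Pone$. By Lemmas \ref{edges}, \ref{tographs} and \ref{turan}, it suffices to show $f\preceq S^*$.

\emph{1. Tilings.} Take a one-tape machine with $f(n)$ accepting computations on $1^n$. Let $N=N(n)\geq n+3$ be a polynomial with values divisible by $4$ such that the machine halts within $N-3$ steps, after which it repeats its last configuration. Write a computation on the rows of the torus $\mathbb{Z}_N^2$, with an end marker in column $0$ and with the next transition recorded in the scanned cell. Annotate every cell with its coordinates modulo $4$, and with whether it is in row $0$ and whether it is in column $0$.

If row $0$ and column $0$ are marked correctly, then being an accepting computation on a unary input is a condition on $3\times3$ windows. Let $C$ be the set of legal windows, and let $H,V\subseteq C^2$ express consistent horizontal and vertical overlap. Each $c\in C$ has a \emph{position} in $\mathbb{Z}_4^2$, read from its centre. Let $\mathit{Row},\mathit{Col},\mathit{In}\subseteq C$ be the windows whose centre is, respectively, marked as row $0$, marked as column $0$, and an input symbol in row $0$. An $H$-step adds $(1,0)$ to the position and does not change membership in $\mathit{Row}$. A $V$-step adds $(0,1)$ and does not change membership in $\mathit{Col}$. Now $f(n)$ is the number of tilings $\mathbb{Z}_N^2\rightarrow C$ that respect $H$ and $V$, use $\mathit{Row}$ exactly on row $0$ and $\mathit{Col}$ exactly on column $0$, and use $\mathit{In}$ exactly $n$ times.

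\emph{2. Commuting permutations.} Use $C$ as the set of sorts. For $a\in\mathbb{N}^C$, let $g(a)$ count the pairs $(h,v)$ of commuting permutations of the vertices with $(c(u),c(hu))\in H$ and $(c(u),c(vu))\in V$ for all $u$. The vertices with a given position form a \emph{layer}. We may assume that all $16$ layers have the same size $\ell$, since otherwise $g(a)=0$.

Let $\pi$ record the parity of the sum of the two coordinates of the position, and allow the pairs in $H\cup V$. Joining each $u$ to $hu$ and $vu$ identifies the pairs $(h,v)$ with the graphs in $\mathcal{G}_a$ such that
\begin{itemize}
\item[(i)] any two layers at adjacent positions are joined by a perfect matching;
\item[(ii)] for each unit square of $\mathbb{Z}_4^2$, exactly $\ell$ four-cycles pass through its four layers.
\end{itemize}

These conditions depend only on the profile. To see this, put $\theta:=\lambda-1\neq0$ and expand $\lambda^{e(U)}=(1+\theta)^{e(U)}$. Let $L,L'$ be adjacent layers with $e$ edges between them, and let $d(u)$ be the number of neighbours of $u\in L$ in $L'$. The sum of $\lambda^{e(U)}$ over the sets $U$ with one vertex in each layer is $\ell^2+\theta e$. Over the sets with one vertex in $L$ and two in $L'$, it is
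\[
\ell\binom\ell2+\theta(\ell-1)e+\theta^2\sum_{u\in L}\binom{d(u)}2.
\]
So the profile determines whether $e=\ell$ and all $d(u)\leq1$. Using both orders of $L,L'$, it determines (i). Given (i), the sum over the sets with one vertex in each layer of a unit square is $(\ell+\theta)^4-\theta^4+\theta^4\nu$, where $\nu$ is the number of four-cycles in (ii). Thus $g(a)$ is computable by Lemma \ref{profiles}.

\emph{3. Isolating the torus.} Let $g_0(a)$ count those pairs $(h,v)$ that generate a transitive group. By the exponential formula,
\[
\sum_ag_0(a)\frac{x^a}{a!}=\log\sum_ag(a)\frac{x^a}{a!},\qquad\text{where }a!=\prod_ca_c!\,.
\]
So we can compute $g_0(a)$ whenever $|a|\leq N^2$.

Call $a$ \emph{correct} if $|a|=N^2$ and it has $N$ vertices in $\mathit{Row}$, $N$ in $\mathit{Col}$, $n$ in $\mathit{In}$, and exactly one vertex $o$ in $\mathit{Row}\cap\mathit{Col}$. Consider a transitive pair for a correct $a$. If $h^xv^yo=o$, then $h^xo=v^{-y}o$ lies in $\mathit{Row}\cap\mathit{Col}$ and so equals $o$. Hence $(x,y)\mapsto h^xv^yo$ identifies the vertices with some $\mathbb{Z}_{N_1}\times\mathbb{Z}_{N_2}$. If $h^xv^yo$ is in $\mathit{Row}$, then so is $v^yo$, which forces $v^yo=o$. Thus $\mathit{Row}$ is used exactly on row $0$, and $N_1=N$. Likewise $\mathit{Col}$ is used exactly on column $0$, and $N_2=N$. Each tiling with $a_c$ occurrences of each $c$ arises from exactly $a!$ pairs. Therefore $f(n)$ is the sum of $g_0(a)/a!$ over the correct $a$.
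\end{proof}

For $\lambda=1$ the sum is $(1+\mu)^{\binom nt}$, so the theorem settles all positive rational parameters.

A \emph{simplicial complex} on $[n]$ is a downward closed family of subsets of $[n]$ that contains all singletons. It has dimension at most $d$ if its sets have at most $d+1$ elements. For $d=1$ there are $2^{\binom n2}$ such complexes.

\begin{theorem}\label{complexes}
For every $d\geq2$, counting the simplicial complexes of dimension at most $d$ on $[n]$ is $\Pone$-complete. Counting them up to isomorphism is $\Pone$-hard.
\end{theorem}
\begin{proof}
Membership in $\Pone$ is clear. For hardness we verify the hypothesis of Lemma \ref{edges} with $t=d$, $\lambda=2$, $\mu=1$ and the ordinary absolute value.

Call the sets of size at most $t$ the \emph{lower part} of a complex. If its $t$-sets form the $t$-graph $G$, represented by $X$, then it has $2^{\cl(G)}=z_n2^{-|\partial X|}$ completions. So $Z_t(n;2,1)$ counts the complexes that contain all sets of size below $t$. A missing smaller set lies in more than $k=n-t$ missing $t$-sets. In particular, at most $(2^{2^t}n^t)^i$ lower parts have $|X|=i$. By (\ref{shadow}), the number of other complexes is at most
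\[
z_n\sum_{i>k}\bigl(2^{2^t}n^t\,2^{-k/(t+1)}\bigr)^i\leq2^{-\Omega(n^2)}z_n.
\]

By Burnside's lemma, $n!$ times the number of isomorphism types exceeds the labelled count by the number of pairs of a complex and a nontrivial automorphism. A nontrivial permutation moves at least $\binom{n-2}t$ sets of size $t+1$. The number of completions of a given lower part that it fixes is thus at most
\[
z_n\min\bigl(2^{-|\partial X|},2^{-\binom{n-2}t/2}\bigr)\leq z_n\,2^{-|\partial X|/2}\,2^{-\binom{n-2}t/4}.
\]
The sum of $2^{-|\partial X|/2}$ over all lower parts is $O(1)$, so the excess is again at most $2^{-\Omega(n^2)}z_n$.
\end{proof}

Without a bound on the dimension we arrive at Dedekind's problem. The number $\psi(n)$ has exponentially many digits, so the meaningful polynomial time task is to compute it in floating point form.

\begin{theorem}\label{dedekind}
The following problem is $\Pone$-hard: given $n$, find integers $u,e$, written in binary and of polynomial length, such that $|u2^e/\psi(n)-1|\leq2^{-n^2}$.
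\end{theorem}

The reduction works for every oracle that returns such integers. It is given in Appendix \ref{appded}.

\section{Tractable and intractable extensions}\label{extensions}

We first extend the theorem of Kuusisto and Lutz \cite{KL} to ordered structures.

\begin{theorem}\label{order}
For every sentence of $\U[<]$, weighted model counting over structures in which $<$ is a linear order takes polynomial time.
\end{theorem}
\begin{proof}
All $n!$ orders contribute equally, so let $<$ be the natural order of $[n]$. We first make the sentence universal, as in \cite{VMD,KL}. Replace an innermost subformula $\exists\bar y\,\eta(x,\bar y)$ by a fresh atom $Px$ with both weights $1$, and add the conjuncts $\forall x\forall\bar y(\eta\rightarrow Px)$ and $\forall x\exists\bar y(Px\rightarrow\eta)$. If the subformula has no free variable, sum over its two truth values instead, adding $\forall x\exists\bar y\,\eta$ or $\forall\bar y\,\neg\eta$. When this is finished, replace each conjunct $\forall x\exists\bar y\,\eta$ by $\forall x\forall\bar y(\eta\rightarrow P'x)$, where the fresh symbol $P'$ has weight $1$ when true and $-1$ when false. Structures in which some element lacks a witness then cancel.

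Let $w$ bound the arities and the number of variables in a conjunct. Fix the word of $1$-types of $1,\dots,n$, that is, all facts about single elements. By uniformity, the other facts occurring in an instance of a conjunct, apart from $<$ and $=$, all have the same set $X$ of arguments. So the total weight for this word is a product of factors $\omega(X)$ over the sets $X\subseteq[n]$ with $|X|\leq w$. For $|X|\geq2$, the factor is the total weight of the assignments to the facts on $X$ that satisfy all instances involving them. For $|X|=1$, it is the weight of the $1$-type. For $X=\emptyset$, it is $1$ if all remaining instances hold and $0$ otherwise.

Mark the positions of $X$ in the word, and let the \emph{state} of $X$ be the set of subsequences of length at most $w$ of the marked word. The state determines $|X|$ and $\omega(X)$, and the number of states is constant. So the product depends only on the vector that counts the sets $X$ in each state. There are polynomially many such vectors, and the vector of a word determines that of each one-letter extension. Dynamic programming gives the number of words with each vector, and hence the weighted count.
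\end{proof}

Uninterpreted relations cannot be exempted from either restriction in this way.

\begin{theorem}\label{sentences}
The unweighted model counting problems of $\varphi_1$, $\varphi_2$ and $\varphi_3$ are $\Pone$-complete.
\end{theorem}
\begin{proof}
Membership is clear. Given $E$, let $G$ be the graph of the pairs of distinct elements that $E$ relates in both directions.

In a model of $\varphi_1$, the relation $T$ is an arbitrary set of triangles of $G$. So $\varphi_1$ has $2^n3^{\binom n2}Z_2(n;2,1/3)$ models. The models of $\varphi_2$ are the $3$-graphs that cover every pair. By inclusion--exclusion over the uncovered pairs, their number is $(-1)^{\binom n2}Z_2(n;2,-1)$. Theorem \ref{main} applies to both.

For $\varphi_3$, let $E$ have $\ell$ loops and let $h$ triples $(x,y,z)$ satisfy the first six atoms. Then $2^{n^4-\ell h}$ choices of $R$ falsify $\varphi_3$. If $\ell<n$, this number is divisible by $2^{n^3}$. If $\ell=n$ and $X$ represents $G$, then $n^3-h=6|\partial X|+6|X|$. So the number of non-models is congruent modulo $2^{n^3}$ to
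\[
\sum_X3^{|X|}\,(2^{6n})^{|\partial X|+|X|}.
\]
Let $n$ be large relative to $j$. A family of size $j$ has the exponent $j(n-1)-\rho(X)$. Smaller families have smaller exponents than all of these, and larger families have larger ones. The coefficients up to the exponent $j(n-1)$ are at most $(3n^2)^j<2^{6n}$. The digits in base $2^{6n}$ therefore give the number of families of size $j$ with each value of $\rho$. We obtain the polynomial $P_j$ in (\ref{SP}) for $t=\lambda=2$ by interpolation, and with it the hard function $S_2$.
\end{proof}

\section{Conclusion}

Model counting for $\U$ stays polynomial with a freely used linear order, but it becomes $\Pone$-complete for very short sentences that violate uniformity or one-dimensionality. Unless $\textsc{ExpTime}=\textsc{NExpTime}$, no polynomial time algorithm counts the two-dimensional simplicial complexes on $n$ vertices or finds $n^2$ significant bits of $\psi(n)$. The second statement concerns time polynomial in $n$. It does not exclude computing $\psi(n)$ in time polynomial in its own length. Our method needs $\lambda\notin\{0,-1\}$, and these two cases remain open. The case $\lambda=0$ includes the number of triangle-free graphs.

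\appendix

\section{Proof of Lemma \ref{stab}}\label{appstab}

Two distinct lines share at most one slot. Members $(i,A)$ and $(i,A')$ with $|A\cap A'|=k-1$ are called \emph{neighbours}. They lie on exactly one common line. A line is \emph{rich} if it carries at least $k^{2/3}$ members, and two neighbours are \emph{poor} if their line is not rich. Put $\eta:=r^2k^{2/3}$, which is $o(k)$.

\medskip\noindent\textbf{1. There are few rich lines.}
Any $q$ rich lines together carry at least $qk^{2/3}-\binom q2$ members. For $q=\lceil3rk^{1/3}\rceil$ this exceeds $J$, so there are fewer rich lines than that. Let $\ell_1,\ell_2,\dots$ be the numbers of members on the rich lines. Then
\begin{equation}\label{loads}
\sum_h\ell_h\leq J+O(\eta)=rk+O(\eta).
\end{equation}

\noindent\textbf{2. Poor neighbours matter little.}
Let $M$ be a nonempty set of members and let $(i,A)\in M$. Call $a\in A$ \emph{loose} if $(i,A)$ has a poor neighbour in $M$ that omits $a$. We claim that some member of $M$ has fewer than $g:=\lceil2k^{2/3}\rceil$ loose elements.

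Suppose not, and choose for each member of $M$ a set of $g$ poor neighbours in $M$ that omit distinct elements of it. Fix a member $A$, and consider the $g^2$ walks $A,A',A''$ along chosen neighbours. Write $A'=(A\setminus\{a\})\cup\{b\}$. Given $A'$, at most one choice of $A''$ omits $b$. Fewer than $k^{2/3}$ choices contain $a$, since these lie on the line through $A$ and $A'$. All other choices have $|A\setminus A''|=2$, and then $A$ and $A''$ have at most four common neighbours. Thus $g(g-k^{2/3}-1)\leq4J$, which is false for $k$ large relative to $r$.

By the claim, we can order the members so that each has fewer than $g$ loose elements within the set formed by itself and its predecessors. The number $kJ-\mathrm{cost}$ counts the choices of a member $(i,A)$ and an element $a\in A$ such that $A\setminus\{a\}$ is contained in an earlier member with index $i$. Either $a$ is loose, or we obtain a pair of members on a rich line, and this pair determines the choice. Hence
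\[
Jg+\sum_h\binom{\ell_h}2\ \geq\ kJ-B-k^{3/2}\ =\ \frac{rk^2}2-O(k\eta).
\]

\noindent\textbf{3. Choosing the lines.}
As $Jg=O(k\eta)$, we get $\sum\ell_h^2\geq rk^2-O(k\eta)$. Together with (\ref{loads}) and $\ell_h\leq k+1$, this gives $\sum\ell_h=rk\pm O(\eta)$ and $\sum\ell_h(k+1-\ell_h)=O(k\eta)$. So $\sum\min(\ell_h,k+1-\ell_h)=O(\eta)$. It follows that exactly $r$ lines carry more than $(k+1)/2$ members, and that these have $O(\eta)$ empty slots. We choose these lines. The number $s$ of members lying on none of them is then $O(\eta)$. If $d$ slots are empty, then $J\leq r(k+1)-d+s$, so $d\leq s+j+\binom r2\leq s+r^2$.

\medskip\noindent\textbf{4. Bounding the cost.}
The cost counts the pairs $(i,F)$ with $F\in\partial X_i$. The \emph{candidates} of a chosen line $(i,Y)$ are the $\binom{k+1}2$ pairs $(i,F)$ with $F$ a $(k-1)$-subset of $Y$. Two lines that share a slot share $k$ candidates, and any other two share at most one. Let $c$ be the number of pairs of chosen lines that share a slot.

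A candidate fails to be counted only if the two slots of its line that contain it are empty, and these slots determine it. So at most $\binom d2$ candidates fail. Each of the $s$ other members has $k$ shadow sets. At most $r$ of these are candidates, and at most $s$ are shared with another of the $s$ members. Therefore
\begin{align*}
\mathrm{cost}&\geq r\binom{k+1}2-ck-\binom r2-\binom d2+s(k-r-s)\\
&\geq B+\Bigl(\binom r2-c+s\Bigr)k-O(s^2+r^4).
\end{align*}
Since $s=o(k)$, this is at least $B+(s+1)k/4$ unless $s=0$ and $c=\binom r2$.

In that case the system is a single family, and any two of the $r$ sets $Y$ meet in $k$ points. Such sets either lie in a common $(k+2)$-set or contain a common $k$-set. The first alternative makes the family standard, which was excluded. In the second there are exactly $r\binom{k+1}2-(r-1)k$ candidates. As $r\geq3$, the cost is at least $B+k-O(r^4)\geq B+k/4$. \qed

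\section{Proof of Lemma \ref{turan}}\label{appturan}

Choose $\nm\cdot$ with $\nm\lambda<1$. Since $S^*(3m,e)=0$ for $e>3m^2$, it suffices to compute, for $j\geq0$, the function
\[
P_j(m):=\frac{(m+j)!^{\,3}}{(3m)!}\,\lambda^{jm-m^3}\,S^*(3m,3m^2-j).
\]

\subsection{The function $P_j$ is a polynomial}

Let the colour classes have sizes $m+\alpha_i$, where $\alpha_1+\alpha_2+\alpha_3=0$, and put $q:=\frac12\sum\alpha_i^2$. The complete tripartite graph on these classes has $3m^2-q$ edges and $m^3-qm+\alpha_1\alpha_2\alpha_3$ triangles. A subgraph with $3m^2-j$ edges exists only if $q\leq j$, which implies $|\alpha_i|\leq j$. It is obtained by deleting a set $H$ of $j-q$ edges, and it has $m^3-jm+O(j^2)$ triangles. The last term depends only on $\alpha$ and on the coloured graph formed by $H$ and the vertices it covers. Grouping by the numbers $v_i$ of covered vertices in the classes, we get
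\[
P_j(m)=\sum_{\alpha,v}c_{\alpha,v}\prod_{i=1}^3(m+\alpha_i+1)(m+\alpha_i+2)\cdots(m+j)\binom{m+\alpha_i}{v_i}
\]
with coefficients independent of $m$. This holds for all $m\geq0$, since a term with $m+\alpha_i<0$ has a zero factor. So $P_j$ is a polynomial of degree at most $5j$.

\subsection{Graphs with few triangles}

Let $m$ be large relative to $j$, and let $G$ have $3m$ vertices and $3m^2-j$ edges. Define its \emph{excess} to be $\cl(G)-(m^3-jm)$. Let $s$ be the least number of pairs that must be changed to make $G$ complete tripartite, with empty classes permitted. We claim that
\begin{equation}\label{excess}
\text{the excess of $G$ is at least }\ \frac m3\Bigl(\frac s{100}-2j\Bigr).
\end{equation}

We start with a triangle count in the manner of Moon and Moser \cite{MM}. Write the degree of $u$ as $2m+\delta(u)$, so that $\sum\delta(u)=-2j$. Let $I(u)$ be the set of the $m-\delta(u)$ vertices not adjacent to $u$, including $u$, and let $c(u)$ be the number of edges inside it. Then $b:=\sum c(u)$ is the number of \emph{one-edge triples}, that is, triples spanning exactly one edge. Put $\kappa:=b+\sum\delta(u)^2$. The number of triangles at $u$ is the number of edges disjoint from $I(u)$, which is
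\[
\Delta(u)=m^2-j+2m\delta(u)-\sum_{x\in I(u)}\delta(x)+c(u).
\]
Summing over $u$ gives $3\,\cl(G)=3m^3-5jm+\kappa$. Thus the excess is $(\kappa-2jm)/3$, and $\cl(G)\geq m^3/2$. If we multiply by $\delta(u)\leq m$ before summing, and use $(\sum|\delta(u)|)^2\leq3m\sum\delta(u)^2$, we get
\begin{equation}\label{weighted}
\sum_u\delta(u)\Delta(u)\leq5m\kappa.
\end{equation}

Each triangle $\{u_1,u_2,u_3\}$ defines a partition into three classes. Let $\nu(x)$ be the number of indices $i$ with $x\in I(u_i)$. If $\nu(x)=1$, put $x$ in the class with that index. Otherwise call $x$ \emph{exceptional} and put it anywhere. A pair is \emph{wrong} if it is an edge inside a class or a non-edge between two classes. We bound the number of wrong pairs, summed over all triangles.

Since $\sum_x(\nu(x)-1)=-\sum_i\delta(u_i)$, the number of exceptional vertices is at most $\sum_i\delta(u_i)+2\sum_x\binom{\nu(x)}2$. The last sum counts the one-edge triples of the form $\{x,u_i,u_{i'}\}$, and a given one-edge triple is counted for at most $3m$ triangles. By (\ref{weighted}), the total number of exceptional vertices is at most $11m\kappa$. They lie in at most $33m^2\kappa$ wrong pairs.

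Now let $\{x,y\}$ be a wrong pair with no exceptional vertex, and let $x$ be in class $i$. Then $\{x,y,u_i\}$ is a one-edge triple. As every vertex lies in at most $9m^2/2$ triangles, the total number of such pairs is at most $3b\cdot9m^2/2\leq14m^2\kappa$. Averaging over at least $m^3/2$ triangles gives $s\leq94\kappa/m$, which proves (\ref{excess}).

\subsection{Approximating $P_j$}

Suppose that $G$ is not $3$-colourable, so $s\geq1$. If $s\geq400j$, then its excess is at least $ms/600$ by (\ref{excess}). If $s<400j$, then $G$ arises from a complete tripartite graph with $3m^2-q$ edges by adding $i\geq1$ edges and deleting $s-i$. Here $q=j+2i-s$, and so
\[
\cl(G)=m^3-qm+2mi-m(s-i)+O(j^2)=m^3-jm+mi+O(j^2).
\]
In this case the excess is at least $m/2$.

Suppose instead that $G$ has a proper $3$-colouring. Then each class has at least $m-j$ vertices, and at most $j$ pairs between classes are non-edges. So each class has a vertex adjacent to all vertices of the other two, and $G$ has exactly six proper colourings.

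With $M:=(3m)!/m!^{\,3}$, it follows that
\[
6\,\frac{(m+j)!^{\,3}}{(3m)!}\,\lambda^{jm-m^3}S_2(3m,3m^2-j)-P_j(m)=\frac6M\Bigl(\frac{(m+j)!}{m!}\Bigr)^3\sum_G\lambda^{\mathrm{excess}(G)},
\]
where the sum is over the graphs that are not $3$-colourable. We claim that the right-hand side has absolute value $2^{-\Omega(m)}$. For the ordinary absolute value, at most $3^{3m}(3m)^{2s}$ graphs have a given $s$, and $M\geq3^{3m}/(3m+1)^2$. For a $p$-adic one, the sum is bounded by its largest term, and the power of $p$ in $M=\binom{3m}m\binom{2m}m$ is at most $(3m)^2$. In both cases the claim follows from the bounds on the excess. Lemma \ref{round} now yields $P_j$. \qed

\section{Proof of Theorem \ref{dedekind}}\label{appded}

We use $\lambda=2$ and the ordinary absolute value. Let $n=2m$, $k=m+1$ and $M=\binom{2m}m$. Recall that $\psi(n)$ is also the number of antichains of subsets of $[n]$.

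\subsection{The cluster expansion}

For a family $X$ of subsets of $[n]$ of sizes $m\pm1$, let $\mathcal{N}(X)$ be the family of $m$-sets comparable with some member of $X$. Define
\[
\Xi(z):=\sum_{X\text{ an antichain}}z^{|X|}2^{-|\mathcal{N}(X)|},\qquad\log\Xi(z)=\sum_{j\geq1}L_j(m)z^j.
\]
Then $2^M\Xi(1)$ counts the antichains in the three middle levels. We use the following result.

\begin{proposition}[\cite{JMP}]\label{jmp}
There is $c>0$ such that for all sufficiently large even $n$ and all $1\leq i\leq\sqrt n$,
\[
\Bigl|\log\bigl(\psi(n)/2^M\bigr)-\sum_{j<i}L_j(m)\Bigr|\leq2^{\,n-cin}.
\]
\end{proposition}

This combines Theorem 1.7 of \cite{JMP}, which states that $\psi(n)=(1+e^{-\Omega(n^2)})2^M\Xi(1)$, with the Koteck\'y--Preiss tail bound provided by their Lemma 4.1 at activity $1$.

The coefficients $L_j$ have a standard description \cite{SS,JMP}. Call two sets \emph{close} if their symmetric difference has at most two elements. A \emph{polymer} is a nonempty family of $(m+1)$-sets, or of $(m-1)$-sets, that is connected under closeness. Two polymers $\gamma,\gamma'$ \emph{touch} if $\mathcal{N}(\gamma)\cap\mathcal{N}(\gamma')\neq\emptyset$, that is, if they have close members. A \emph{cluster} is a tuple $\Gamma=(\gamma_1,\dots,\gamma_N)$ of polymers whose touching graph is connected. Its \emph{size} is $\sum|\gamma_i|$ and its \emph{cost} is $\sum|\mathcal{N}(\gamma_i)|$. Then
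\[
L_j(m)=\sum_{\Gamma\text{ of size }j}\phi(\Gamma)\,2^{-\mathrm{cost}(\Gamma)}.
\]
Here the Ursell coefficient $\phi(\Gamma)$ depends only on the touching graph. It equals $1$ if $N=1$, and $N!\,\phi(\Gamma)$ is an integer whose magnitude is at most the number of spanning trees of that graph, and so at most $N^N$.

If we complement the $(m-1)$-sets, a cluster becomes a system of families of $k$-sets with the same cost. Moreover, the members of a cluster can be listed so that each is close to an earlier one. Hence
\begin{equation}\label{clusters}
\sum_{\Gamma\text{ of size }j}|\phi(\Gamma)|\leq M\,(jn)^{O(j)}.
\end{equation}

\subsection{Computing the coefficients}

We claim that $P_j(m):=2^{jk}(m+1)^2L_j(m)/M$ is a polynomial in $m$, for all $m\geq1$; compare \cite[Theorem 1.4]{JMP}. Let the sets in a cluster of size $j$ have an intersection of size $m-x$ and a union of size $m+y$. Then $x,y\geq-1$ and $x+y\leq2j$. The traces of these sets on the $x+y$ points between the intersection and the union determine $\phi(\Gamma)$ and $jk-\mathrm{cost}(\Gamma)$, independently of $m$. The number of ways to choose the intersection and the union is
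\[
\frac{(2m)!}{(m-x)!\,(m-y)!\,(x+y)!}=\frac{M}{(m+1)^2}\cdot\frac{(m+1)_{x+1}\,(m+1)_{y+1}}{(x+y)!},
\]
where $(a)_i=a(a-1)\cdots(a-i+1)$. The right-hand side correctly vanishes when $x>m$ or $y>m$. This proves the claim, with degree at most $2j+2$.

We compute $P_1,P_2,\dots$ in turn. Let $m$ be large relative to $j$. The oracle gives $\log(\psi(n)/2^M)$ to within $O(2^{-n^2})$, as $\log u+(e-M)\log2$. A cluster of size $i$ has cost at least $ik-i^2$, so (\ref{clusters}) gives $|L_i(m)|\leq M(in)^{O(i)}2^{i^2-ik}$. Use this bound for $j<i<i_0$, where $i_0:=j+\lceil(j+3)/c\rceil$, and apply Proposition \ref{jmp} with $i_0$. We obtain
\[
\Bigl|\log\bigl(\psi(n)/2^M\bigr)-\sum_{i\leq j}L_i(m)\Bigr|\leq M\,2^{-jk-\Omega(m)}.
\]
The terms with $i<j$ are known, so we have $P_j(m)$ to within $2^{-\Omega(m)}$. By Lemma \ref{round} we obtain $P_j$. Consequently we can compute $L_j(m)$ exactly, for \emph{all} $j$ and $m$, in time polynomial in $j+m$.

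\subsection{Extracting the clique sum}

Let $r\geq3$ and $0\leq j\leq\binom r2$. Take $k=m+1$ large relative to $r$, let $J$ and $B$ be as in Lemma \ref{stab}, and consider $2^BL_J(m)$.

Every standard family is a polymer, because the pairs $f$ that define it form a connected graph. So is the family of its complements. The clusters consisting of one such polymer contribute
\[
2\binom n{k+2}\binom{k+2}r\,Q_{r,j}(k+2-r).
\]
By (\ref{clusters}), the clusters of cost above $B+k^{3/2}$ contribute at most $M2^{O(rk\log k)-k^{3/2}}$.

For each remaining cluster, Lemma \ref{stab} provides $r$ lines and $s$ further members. Every polymer has one of these $r+s$ objects, so $N\leq r+s$ and $|\phi(\Gamma)|\leq n^{O(r+s)}$. Undo the complementation and regard the objects as subsets of $[n]$. As the cluster is connected, they can be listed so that each differs from an earlier one in at most four points. The cluster is determined by these subsets, their polymer indices and the at most $s+r^2$ empty slots. Hence there are at most $Mn^{O(s+r^2)}$ clusters with a given $s$, and together they contribute at most
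\[
M\sum_{s\geq0}n^{O(s+r^2)}2^{-(s+1)k/4}\leq M\,2^{-\Omega(k)}.
\]

Since $M=O\bigl(\binom n{k+2}\bigr)$, we have $Q_{r,j}(k+2-r)$ to within $2^{-\Omega(k)}$. Lemma \ref{round} and (\ref{Q0}) give $S_2(r,j)$, which is $\Pone$-hard by Theorem \ref{main}. \qed

\end{document}
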